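\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Representation formulas in Lipschitz sets]{Representation formulas for the fractional Laplacian in Lipschitz sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
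We study the Dirichlet problem for the fractional Laplacian of any order $s\in(0,1)$ in a bounded Lipschitz open set. We prove that the quotient $u/\delta^s$ of a solution by the $s$-th power of the distance to the boundary has a trace almost everywhere. We then extend to Lipschitz sets the representation formula for $\nabla u$ that Djitte and Sueur obtained in $C^{1,1}$ sets, under an integrability condition on the source which is also necessary for nonnegative sources. The fractional Pohozaev identity, the Hadamard formula for the Green function and the Brezis--Peletier formula for the Robin function are extended to Lipschitz sets as well. Finally, an example shows that the Lipschitz condition cannot be replaced by any weaker modulus of continuity. The main tool is a lower bound for the boundary averages of $\log(u/\delta^s)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

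\section{Introduction and main results}

\subsection{Introduction}

Throughout the paper $N\geq2$ and $s\in(0,1)$. The fractional Laplacian and its bilinear form are
\begin{gather*}
(-\Delta)^su(x)=c_{N,s}\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\\
\E_s(u,v)=\frac{c_{N,s}}2\iint_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,
\end{gather*}
with $c_{N,s}$ chosen so that the symbol is $|\xi|^{2s}$. For a bounded open set $\Omega$, let $\mathcal H^s_0(\Omega)$ be the space of functions in $H^s(\R^N)$ that vanish outside $\Omega$, and let $G_s$ be the Green function of $\Omega$, extended by zero. We write
\[
\GG f=\int_\Omega G_s(\cdot,y)f(y)\,dy,\qquad \tau=\GG1,\qquad \delta=\dist(\cdot,\R^N\setminus\Omega).
\]
Thus $u=\GG f$ solves $(-\Delta)^su=f$ in $\Omega$ with $u=0$ outside $\Omega$, and $\tau$ is the torsion function. The surface measure is $\sigma$ and the outer unit normal is $\nu$.

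If $\Omega$ is of class $C^{1,1}$ and $f$ is bounded, then $u/\delta^s$ is continuous up to the boundary \cite{RS1}. Its boundary value replaces the normal derivative in the Pohozaev identity \cite{RS2,DFW2}, in Hadamard formulas \cite{DGV,DFW1,DS}, and in the representation formulas of \cite{DS,DI}. All these works assume at least $C^{1,1}$ regularity. For the Laplacian, by contrast, the normal derivative exists in $L^2(\partial\Omega)$ as soon as $\Omega$ is Lipschitz, that is, locally the epigraph of a Lipschitz function \cite{Da,JK}.

For the fractional Laplacian in Lipschitz sets, sharp Besov estimates are proved in \cite{BN}. The closest result to ours is due to Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. From the Pohozaev identity in smooth sets they deduce that $G_s(x,\cdot)/\delta^s$ is bounded in $L^2$ of the level sets $\{\delta=t\}$, uniformly as $t\to0$. This leads to reverse H\"older inequalities for $N$-dimensional measures, outside $\Omega$ in \cite{CFR} and inside $\Omega$ in the work of Ma and Yang \cite{MY}. These arguments avoid taking a trace on $\partial\Omega$. An $L^2$ bound is in fact not enough to pass to the limit in a quadratic boundary term, since $(u/\delta^s)^2$ might oscillate between scales or concentrate on a null set. We show that neither happens.

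\begin{Definition}
A function $u$ has the \emph{trace} $\gamma u(z)\in\R$ at $z\in\partial\Omega$ if
\[
\lim_{r\to0}r^{-N-s}\int_{B_r(z)}\big|u(x)-\gamma u(z)\,\delta^s(x)\big|\,dx=0 .
\]
We write $M_x=\gamma G_s(x,\cdot)$ for the trace of the Green function with pole $x\in\Omega$.
\end{Definition}

\subsection{Representation formula for partial derivatives}

Let $\Omega$ be of class $C^{1,1}$. Djitte and Sueur \cite[Theorem 1.1]{DS} proved that
\begin{equation}\label{old}
\partial_iu(x)+\Gamma(1+s)^2\int_{\partial\Omega}\gamma u\,M_x\,\nu_i\,d\sigma=
\begin{cases}
-\int_\Omega\partial_{y_i}G_s(x,y)f(y)\,dy&\text{if }2s>1,\\[2pt]
\int_\Omega G_s(x,y)\,\partial_if(y)\,dy&\text{if }2s\leq1.
\end{cases}
\end{equation}
Their sources have the form $f(y)=\mathfrak f(y,u(y))$, with $\mathfrak f\in C^\alpha_{loc}(\R^{N+1})$ in the first case and $\mathfrak f\in C^{1,\alpha}_{loc}(\R^{N+1})$ in the second. Our main result gives one formula for all $s$, in every Lipschitz set, and identifies the admissible sources.

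\begin{thm}\label{main}
Let $\Omega$ be a bounded Lipschitz open set. Then $M_x$ exists a.e.\ on $\partial\Omega$ for each $x\in\Omega$, and $\tau/\delta\in L^1(\Omega)$. Let $f:\Omega\to\R$ be measurable with
\begin{equation}\label{class}
\int_\Omega|f|\,\frac{\tau}{\delta}\,dy<\infty,
\end{equation}
and let $u=\GG f$.
\begin{itemize}
\item[(i)] The trace $\gamma u$ exists a.e., and $\gamma u\,M_x\in L^1(\partial\Omega)$ for each $x\in\Omega$.
\item[(ii)] Let $x\in\Omega$ be such that, for some $\rho>0$,
\begin{equation}\label{dini}
\int_0^\rho\sup_{B_r(x)}|f-f(x)|\;r^{2s-2}\,dr<\infty .
\end{equation}
Then $u$ is differentiable at $x$ and, for $i=1,\dots,N$,
\begin{equation}\label{formula}
\partial_iu(x)=-\int_\Omega\partial_{y_i}G_s(x,y)\big(f(y)-f(x)\big)\,dy-\Gamma(1+s)^2\int_{\partial\Omega}\gamma u\,M_x\,\nu_i\,d\sigma .
\end{equation}
Both integrals converge absolutely.
\end{itemize}
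Conversely, let $f\geq0$ be measurable. If $u=\GG f$ has a trace a.e.\ and $\gamma u\,M_x\in L^1(\partial\Omega)$ for one $x\in\Omega$, then \eqref{class} holds.
\end{thm}

\begin{remark}\label{rem}
Let us comment on the hypotheses.
\begin{itemize}
\item Every bounded $f$ satisfies \eqref{class}. In a $C^{1,1}$ set, \eqref{class} means $\delta^{s-1}f\in L^1(\Omega)$.
\item If $2s>1$, then \eqref{dini} only asks that $f$ be bounded near $x$. If $2s\leq1$, a H\"older condition of order $\alpha>1-2s$ at the single point $x$ suffices. Both cases of \eqref{old} follow from \eqref{formula}; see the end of Section \ref{sec3}.
\item Condition \eqref{dini} cannot be weakened. If $\omega$ is nondecreasing and $f(y)=\omega(|y-x|)\frac{y_i-x_i}{|y-x|}$, the volume integral converges only if $\int_0^\rho\omega(r)r^{2s-2}dr<\infty$.
\end{itemize}
\end{remark}

The central step of the proof is Lemma \ref{lem-log}. It bounds the \emph{geometric} mean of $\gamma u$ on a surface ball from below, with a constant that depends on the boundary only through its Lipschitz constant. Together with an $L^2$ upper bound of the type found in \cite{CFR}, it gives a reverse H\"older inequality for surface measure, which excludes concentration. A blow-up argument then excludes oscillation.

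To prove Lemma \ref{lem-log} we use the extension of \cite{CS}, in which $\partial\Omega$ has codimension two, and we borrow two ideas from the theory of local equations. One is to flatten a graph by mollifying it at a variable scale, as in the map of Dahlberg, Kenig and Stein (see \cite{KP}, and \cite{DFM} in higher codimension). The other is to estimate the logarithm of the quotient of a solution by a model function, as in \cite{FLM}. Because we use the extension, we do not treat the anisotropic operators of \cite{CFR}.

\subsection{Boundary traces and Pohozaev identities}

For a globally Lipschitz vector field $X$, set as in \cite{DFW2}
\begin{gather*}
K_X(x,y)=\frac{c_{N,s}}{2|x-y|^{N+2s}}\Big[\div X(x)+\div X(y)-(N+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big],\\
\E_X(u,v)=\iint_{\R^{2N}}(u(x)-u(y))(v(x)-v(y))K_X(x,y)\,dx\,dy .
\end{gather*}
Let $\mathcal W$ be the set of $f\in L^\infty(\Omega)\cap W^{1,1}_{loc}(\Omega)$ with $\tau|\nabla f|\in L^1(\Omega)$. For $z\in\partial\Omega$ put $u^*(z)=\sup_{x\in\Omega}|u(x)|/|x-z|^s$. This function controls the nontangential maximal function of $u/\delta^s$. The next result extends the integration by parts formulas of Ros-Oton and Serra \cite{RS2} and of Djitte, Fall and Weth \cite{DFW2}.

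\begin{thm}\label{poho}
Let $\Omega$ be a bounded Lipschitz open set.
\begin{itemize}
\item[(i)] There are $p_0>2$ and $C$, depending on $N,s,\Omega$, with the following property. If $f\in L^\infty(\Omega)$ and $u=\GG f$, then $u/\delta^s$ tends to $\gamma u$ nontangentially a.e.\ on $\partial\Omega$, and
\[
\|\gamma u\|_{L^{p_0}(\partial\Omega)}+\|u^*\|_{L^{p_0}(\partial\Omega)}\leq C\|f\|_{L^\infty(\Omega)} .
\]
\item[(ii)] If $f,h\in\mathcal W$, $u=\GG f$, $v=\GG h$ and $X$ is globally Lipschitz, then
\begin{equation}\label{ibp}
\Gamma(1+s)^2\int_{\partial\Omega}\gamma u\,\gamma v\,X\cdot\nu\,d\sigma=\int_\Omega\big(v\div(fX)+u\div(hX)\big)\,dx-\E_X(u,v).
\end{equation}
\end{itemize}
\end{thm}

\begin{cor}\label{semi}
Let $\Omega$ be a bounded Lipschitz open set, let $\mathfrak f:\R\to\R$ be locally Lipschitz, and let $\mathfrak F(t)=\int_0^t\mathfrak f$. Every bounded weak solution $u\in\mathcal H_0^s(\Omega)$ of $(-\Delta)^su=\mathfrak f(u)$ in $\Omega$ satisfies
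\[
\Gamma(1+s)^2\int_{\partial\Omega}(\gamma u)^2\,x\cdot\nu\,d\sigma=2N\int_\Omega\mathfrak F(u)\,dx-(N-2s)\int_\Omega u\,\mathfrak f(u)\,dx .
\]
\end{cor}

\subsection{Hadamard formulas and the gradient of the Robin function}

Write $G_s(x,y)=F_s(x-y)-H_\Omega(x,y)$, where $F_s$ is the fundamental solution. The Robin function is $\mathcal R_s(x)=H_\Omega(x,x)$. For $C^{1,1}$ sets, \cite{DS} contains the fractional form of the Brezis--Peletier formula \cite{BP} for $\nabla\mathcal R_s$, and a Hadamard formula for solutions under $C^2$ deformations. It also contains a Hadamard formula for $G_s$, for $s<1/2$ and under two differentiability assumptions. These restrictions can all be removed.

\begin{thm}\label{had}
Let $\Omega$ be a bounded Lipschitz open set. Suppose $\Phi_t-\mathrm{id}=tX+o(t)$ in $W^{1,\infty}(\R^N;\R^N)$, and let $\Omega_t=\Phi_t(\Omega)$. Then, for all $x,y\in\Omega$,
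\begin{equation}\label{hadG}
-\frac{d}{dt}\Big|_{t=0}H_{\Omega_t}(x,y)=\Gamma(1+s)^2\int_{\partial\Omega}M_xM_y\,X\cdot\nu\,d\sigma .
\end{equation}
For $x\neq y$ the left side is the derivative of the Green function of $\Omega_t$ at $(x,y)$. If $f\in W^{1,\infty}(\R^N)$ and $u_t$ is the Green potential of $f$ in $\Omega_t$, then
\begin{equation}\label{hadu}
\frac d{dt}\Big|_{t=0}u_t(x)=\Gamma(1+s)^2\int_{\partial\Omega}\gamma u_0\,M_x\,X\cdot\nu\,d\sigma .
\end{equation}
Moreover, $\nabla\mathcal R_s(x)=\Gamma(1+s)^2\int_{\partial\Omega}M_x^2\,\nu\,d\sigma$.
\end{thm}

\subsection{Optimality of the Lipschitz assumption}

Just below Lipschitz regularity, the boundary integral in \eqref{formula} may fail to exist. This happens even for $f\equiv1$ and for a boundary of finite area.

\begin{thm}\label{sharp}
Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(t)/t\to\infty$ as $t\to0^+$. There is a function $\varphi:\R\to[0,1]$ with $|\varphi(a)-\varphi(b)|\leq\omega(|a-b|)$ such that the open set
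\[
\Omega=\{x\in(-2,2)^N:\ x_N>\varphi(x_1)\}
\]
has the following properties. Its boundary has finite area. For each $x\in\Omega$, the traces $\gamma\tau$ and $M_x$ exist a.e., and the positive and negative parts of $\gamma\tau\,M_x\,\nu_1$ both have infinite integral.
\end{thm}

\subsection{Organization of the paper}

Theorem \ref{main} is proved in Section \ref{sec2}. Section \ref{sec3} contains the proofs of Theorem \ref{poho} and Corollary \ref{semi}. Theorems \ref{had} and \ref{sharp} are proved in Sections \ref{sec4} and \ref{sec5}. The known results that we use are listed as (A1)--(A7) in the Appendix.

\section{Proof of Theorem \ref{main}}\label{sec2}

In Section \ref{scheme} we state five lemmas and deduce the theorem from them. They are proved in Sections \ref{s-up}--\ref{s-trace}.

\subsection{Scheme of the proof}\label{scheme}

We write $x=(x',x_N)$, denote balls of $\R^{N-1}$ by $B'_r$, and put $\Delta_r(z)=\partial\Omega\cap B_r(z)$. We say that $\Omega$ is an \emph{$L$-epigraph} in a set $B$ if, in suitable orthonormal coordinates, $\Omega\cap B=\{x_N>\varphi(x')\}\cap B$ for an $L$-Lipschitz function $\varphi$ on $\R^{N-1}$. The size of $u/\delta^s$ at scale $r$ is measured by
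\[
A_r(u;z)=r^s\int_{\R^N}\frac{|u(y)|}{(r+|y-z|)^{N+2s}}\,dy .
\]
The rescaling $u_r=r^{-s}u(z+r\,\cdot)$, $f_r=r^sf(z+r\,\cdot)$ preserves the equation, the values of the trace and the identity \eqref{ibp}. It also gives $A_r(u;z)=A_1(u_r;0)$.

In the first two lemmas, the constants depend only on $N$, $s$ and $L$.

\begin{Lemma}\label{lem-up}
Let $\Omega$ be a bounded Lipschitz open set which is an $L$-epigraph in $B_{2r}(z)$, where $z\in\partial\Omega$ and $r\leq1$. Let $0\leq f\in C^\infty(\R^N)$, $u=\GG f$ and $a=A_r(u;z)+r^s\|f\|_{C^1(B_{6r}(z))}$. Then
\begin{equation}\label{sup}
u\leq Cr^sa\quad\text{in }B_{5r}(z).
\end{equation}
If $\gamma u$ exists in $L^2(\partial\Omega)$ and \eqref{ibp} holds with $h=f$, then also
\begin{equation}\label{rellich}
\int_{\Delta_r(z)}(\gamma u)^2\,d\sigma\leq Cr^{N-1}a^2 .
\end{equation}
\end{Lemma}

Fix $0\leq\chi\in C_c^\infty(B_1')$ with $\chi>0$ on $B'_{1/2}$ and $\int\chi^2=1$.

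\begin{Lemma}\label{lem-log}
There are $R\geq2(1+L)$ and $C$ with the following property. Let $\Omega$ be a bounded smooth open set which is an $L$-epigraph, with function $\varphi$, in $B_{Rr}(z)$, where $z\in\partial\Omega$. Let $0\leq f\in C^\infty(\R^N)$, $u=\GG f\not\equiv0$ and $g(x')=\gamma u(x',\varphi(x'))$. Then
\begin{equation}\label{log}
A_r(u;z)\leq C\exp\int\chi^2(x')\log g(z'+rx')\,dx' .
\end{equation}
\end{Lemma}

For the rest of this subsection $\Omega$ is a bounded Lipschitz open set, and constants may depend on it. The two estimates above allow us to treat smooth sources.

\begin{Lemma}\label{lem-smooth}
There are $p_0>2$, $r_1\in(0,1]$ and $L$ such that $\Omega$ is an $L$-epigraph in $B_{Rr_1}(z)$ for every $z\in\partial\Omega$, and the following hold.
\begin{itemize}
\item[(a)] If $f,h\in C^\infty(\R^N)$, then $u=\GG f$ and $v=\GG h$ have traces a.e., these traces lie in $L^{p_0}(\partial\Omega)$, and \eqref{ibp} holds.
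\item[(b)] If moreover $f,h\geq0$, then for $z\in\partial\Omega$ and $r\leq r_1$,
\begin{equation}\label{bil}
A_r(u;z)A_r(v;z)\leq Cr^{1-N}\int_{\Delta_{Rr}(z)}\gamma u\,\gamma v\,d\sigma .
\end{equation}
\item[(c)] We have $\gamma\tau>0$ a.e., $\tau^*\in L^{p_0}(\partial\Omega)$ and $\tau/\delta\in L^1(\Omega)$.
\end{itemize}
\end{Lemma}

This lemma also covers the Green function. Let $\psi_r$ and $k_r$ be the kernels of (A2), and put $k_r^x=k_r(\cdot-x)$. For $r<\delta(x)$ we have $G_s(x,\cdot)=\GG k_r^x$ outside $B_r(x)$. Hence $M_x=\gamma\GG k_r^x$ exists a.e. By (A3),
\begin{equation}\label{comp}
c\,\gamma\tau\leq M_x\leq C\gamma\tau,\qquad\text{locally uniformly in }x\in\Omega.
\end{equation}
For smooth $f$ we have $|\gamma\GG f|\leq\|f\|_{L^\infty(\Omega)}\gamma\tau$. So $x\mapsto M_x$ is continuous with values in $L^2(\partial\Omega)$, and we may fix a jointly measurable version of it.

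Next we use \eqref{ibp} with $X=e_i$, for which $\E_X=0$. By (A2), $\tau-k_r*\tau$ is constant on $\{\delta>r\}$. The choice $f=1$, $h=k_r^x$ therefore gives
\begin{equation}\label{torsion}
\partial_i\tau(x)=-\Gamma(1+s)^2\int_{\partial\Omega}\gamma\tau\,M_x\,\nu_i\,d\sigma .
\end{equation}
Applying (A2) twice, we get for $r<\min(\delta(x),\delta(y))$
\begin{equation}\label{twice}
G_s(x,y)=(\psi_r+\psi_r*k_r)(x-y)+\int_\Omega k_r^y\,\GG k_r^x\,d\xi .
\end{equation}
The first term on the right depends only on $x-y$. So the choice $f=k^x_r$, $h=k^y_r$ gives
\begin{equation}\label{green}
\partial_{x_i}G_s(x,y)+\partial_{y_i}G_s(x,y)=-\Gamma(1+s)^2\int_{\partial\Omega}M_xM_y\,\nu_i\,d\sigma,\qquad x\neq y.
\end{equation}
The last two lemmas allow us to integrate \eqref{green} against a general source.

\begin{Lemma}\label{lem-weight}
For all $y\in\Omega$,
\[
c\,\frac{\tau(y)}{\delta(y)}\leq\int_{\partial\Omega}M_y\,\gamma\tau\,d\sigma\leq C\,\frac{\tau(y)}{\delta(y)}.
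\]
\end{Lemma}

\begin{Lemma}\label{lem-trace}
If $f$ satisfies \eqref{class}, then for a.e.\ $z\in\partial\Omega$ the trace $\gamma\GG f(z)$ exists and equals
\[
\mathcal Mf(z):=\int_\Omega M_y(z)f(y)\,dy .
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion has been established above. Part (i) follows from Lemmas \ref{lem-weight} and \ref{lem-trace} and from \eqref{comp}.

For the converse, let $f_n=\min(f,n)$. Then $\mathcal Mf_n=\gamma\GG f_n\leq\gamma u$. Lemma \ref{lem-weight} and \eqref{comp} give $\int_\Omega f_n\tau/\delta\leq C\int_{\partial\Omega}\gamma u\,M_x\,d\sigma$, and we let $n\to\infty$.

We turn to (ii). For constant $f$, formula \eqref{formula} is \eqref{torsion}. We may thus assume that $f(x)=0$, and that $f$ is bounded on $B=B_\rho(x)\Subset\Omega$. Put $\omega(r)=\sup_{B_r(x)}|f|$. We claim that $u$ is differentiable at $x$, with
\begin{equation}\label{under}
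\nabla u(x)=\int_\Omega\nabla_xG_s(x,y)f(y)\,dy .
\end{equation}
By (A3), $|\nabla_\xi G_s(\xi,y)|\leq C\tau(y)$ for $\xi$ near $x$ and $y\notin B$. Also, $H_\Omega$ is smooth. So only $F_s*(f1_B)$ needs attention.

Consider its increment between $x$ and $x+\xi$. The region $|y-x|<2|\xi|$ contributes $O(\omega(2|\xi|)|\xi|^{2s})$. This is $o(|\xi|)$ by \eqref{dini} and the monotonicity of $\omega$. In the remaining region the difference quotients of the integrand are dominated by $C|f(y)||y-x|^{2s-1-N}$, which is integrable on $B$ by \eqref{dini}. This proves \eqref{under}.

Now insert \eqref{green} into \eqref{under}. The volume integral converges absolutely, because $|\nabla_yG_s(x,y)|\leq C\tau(y)/\delta(y)$ outside $B$ by (A3). In the boundary integral, Fubini's theorem applies by \eqref{comp} and Lemma \ref{lem-weight}. Lemma \ref{lem-trace} then gives \eqref{formula}.
\end{proof}

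\subsection{Proof of Lemma \ref{lem-up}}\label{s-up}

By scaling we take $z=0$ and $r=1$. By (A2), $u\leq\psi_1*f+k_1*u$, and \eqref{sup} follows.

For $\zeta\in C_c^\infty(\R^N)$, testing the equation with $\zeta^2u$ gives
\begin{equation}\label{energy}
\E_s(\zeta u,\zeta u)=\int f\zeta^2u\,dx+\frac{c_{N,s}}2\iint u(x)u(y)\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{N+2s}}\,dx\,dy .
\end{equation}
Take $\zeta$ supported in $B_4$ and equal to $1$ on $B_3$. With \eqref{sup} we obtain $\|u\|_{H^s(B_3)}\leq Ca$.

Let $X\in C_c^\infty(B_2;\R^N)$. For $y\notin B_3$ we have $K_X(x,y)=\frac12c_{N,s}\div_x\big(X(x)|x-y|^{-N-2s}\big)$. This function of $x$ is supported in $B_2$ and has integral zero. Hence $\E_X(u,u)=Q_X(u)$, where
\begin{equation}\label{Q}
Q_X(u):=\iint_{B_3\times B_3}(u(x)-u(y))^2K_X+2\iint_{B_2\times B_3^c}\big(u(x)^2-2u(x)u(y)\big)K_X .
\end{equation}
The quadratic form $Q_X$ is continuous for the norm $\|u\|_{H^s(B_3)}+A_1(u;0)$. So the right side of \eqref{ibp}, with $h=f$, is at most $C(X)a^2$.

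Finally choose $X=-\zeta e_N$, where now $0\leq\zeta\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then $X\cdot\nu\geq\zeta/\sqrt{1+L^2}$, and \eqref{rellich} follows. \qed

\subsection{Proof of Lemma \ref{lem-log}}

We take $z=0$ and $r=1$. We write $\nabla'$ for the gradient in $x'$. In this proof $\kappa_\rho=\rho^{1-N}\kappa(\cdot/\rho)$ for a function $\kappa$ on $\R^{N-1}$.

\medskip
\noindent\underline{Step 1}: mollification of the graph. Take an even $0\leq\eta^0\in C_c^\infty(B_1')$ with integral $1$, and let $\eta=\frac1T\int_T^{2T}\eta^0_{e^{-\lambda}}\,d\lambda$. Then $\|x'\eta\|_{L^1}\leq e^{-T}$. Moreover $\div(x'\eta)=\frac1T(\eta^0_{e^{-2T}}-\eta^0_{e^{-T}})$ has $L^1$ norm at most $2/T$. For $\rho>0$ define
\[
\tilde\varphi(x',\rho)=\eta_\rho*\varphi(x'),\qquad p=\nabla'\tilde\varphi,\qquad b=\sqrt{1+|p|^2},\qquad E=(\partial_\rho\tilde\varphi,\ \rho\,\partial_\rho p,\ \rho\nabla'p).
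\]
We have
\[
\partial_\rho\tilde\varphi=-\sum_i(x_i\eta)_\rho*\partial_i\varphi,\qquad \rho\,\partial_\rho p=-(\div(x'\eta))_\rho*\nabla\varphi,\qquad\rho\,\partial_jp=(\partial_j\eta)_\rho*\nabla\varphi .
\]
So we can fix $T=T(L)$ such that
\begin{equation}\label{half}
|\partial_\rho\tilde\varphi|+|\rho\,\partial_\rho p|\leq\tfrac12 .
\end{equation}

Call \emph{oscillation} any finite sum of functions $\kappa_\rho*\partial_i\varphi$ with $\kappa\in C_c^\infty(B_1')$ and $\int\kappa=0$. The components of $E$ are oscillations. An oscillation $O$ is bounded, and Plancherel's theorem, applied to $1_{B_2'}\nabla\varphi$, gives
\begin{equation}\label{square}
\int_0^1\int_{B_1'}|O|^2\,dx'\,\frac{d\rho}\rho\leq C .
\end{equation}

Let $0<\eps<1/4$. Let $\vartheta_\eps$ be a smooth function supported in $[\eps,1]$ which increases from $0$ to $1$ on $[\eps,2\eps]$, equals $1$ on $[2\eps,\frac12]$, decreases to $0$ on $[\frac12,1]$, and satisfies $|\vartheta_\eps'(\rho)|\leq C/\rho$. Put $\zeta(x',\rho)=\chi(x')\vartheta_\eps(\rho)$. Then
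\begin{equation}\label{cut}
\iint\big(|\nabla\zeta|+\rho|\nabla\zeta|^2\big)\,dx'\,d\rho\leq C .
\end{equation}
Here and below, $C$ does not depend on $\eps$.

\medskip
\noindent\underline{Step 2}: two cancellation estimates. Let $Y,Z$ be smooth on $\R^{N-1}\times(0,\infty)$, with $Y$ compactly supported, and let $j\leq N-1$. Integrating by parts in $\rho$ and then in $x_j$, we find
\[
\iint Y\,\partial_jZ\,dx'\,d\rho=\iint\rho\,\big(\partial_jY\,\partial_\rho Z-\partial_\rho Y\,\partial_jZ\big)\,dx'\,d\rho .
\]
Take $Y=\zeta^2\,\Xi(p)$ with $\Xi$ smooth, and let $\|\Xi\|$ be the $C^1$ norm of $\Xi$ on $\{|p|\leq L\}$. Then $|\nabla Y|\leq C\|\Xi\|\,\zeta\,(|\nabla\zeta|+\zeta|E|/\rho)$. By \eqref{square}, \eqref{cut} and the Cauchy--Schwarz inequality,
\begin{equation}\label{null1}
\Big|\iint\zeta^2\,\Xi(p)\,\partial_jZ\,dx'\,d\rho\Big|\leq C\|\Xi\|\Big(\iint\zeta^2\rho\,|\nabla Z|^2\,dx'\,d\rho\Big)^{1/2}.
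\end{equation}

A function $\kappa\in C_c^\infty(B'_1)$ with integral zero can be written as $\sum_j\partial_j\kappa^j$ with $\kappa^j\in C_c^\infty(B_1')$. Then $\kappa_\rho*\partial_i\varphi=\rho\sum_j\partial_jZ_j$, where $Z_j=\kappa^j_\rho*\partial_i\varphi$. The components of $\rho\nabla Z_j$ are again oscillations. So \eqref{null1} and \eqref{square} give
\begin{equation}\label{null2}
\Big|\iint\zeta^2\,\Xi(p)\,E\,dx'\,\frac{d\rho}\rho\Big|\leq C\|\Xi\| .
\end{equation}

\medskip
\noindent\underline{Step 3}: change of variables. On $\{(x',y,t):t\geq0\}$ we use polar coordinates $(y,t)=\rho(\cos\theta,\sin\theta)$, with $0\leq\theta\leq\pi$. Define
\[
\Lambda(x',y,t)=(x',\Theta,t),\qquad\Theta=\tilde\varphi(x',\rho)+y\,b(x',\rho).
\]
Put $\mu=\partial_\rho\tilde\varphi+y\,\partial_\rho b$. Then $|\mu|\leq\frac12$ by \eqref{half}, and
\[
\partial_y\Theta=b+\mu\cos\theta\geq\tfrac12,\qquad\partial_t\Theta=\mu\sin\theta,\qquad\nabla'\Theta=p+y\nabla'b .
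\]
Thus $\Lambda$ is a bi-Lipschitz map of the closed half-space onto itself, smooth for $\rho>0$. Since $\Theta(x',0,0)=\varphi(x')$, it maps $\{t=0,\ y>0\}$ onto $\{t=0,\ x_N>\varphi(x')\}$. We fix $R\geq2(1+L)$ such that $|\Lambda|<R$ on $\{|x'|\leq1,\ \rho\leq1\}$.

The matrix $\mathcal B=b^{-1}(\det D\Lambda)(D\Lambda)^{-1}(D\Lambda)^{-T}$ is symmetric, bounded and uniformly positive. It is a smooth function of $(p,E,\theta)$ on the compact convex set defined by $|p|\leq L$, $|E|\leq C$, \eqref{half} and $0\leq\theta\leq\pi$. Therefore
\begin{equation}\label{taylor}
\mathcal B=\mathcal B_0(p)+\mathcal B_1(p,\theta)E+O(|E|^2),\qquad\rho\nabla\log b=\mathcal B_2(p,\theta)E,
\end{equation}
where $\mathcal B_1,\mathcal B_2$ are linear maps depending smoothly on $(p,\theta)$. Setting $E=0$ we find
\begin{equation}\label{B0}
\mathcal B_0(p)\xi\cdot\xi=\Big|\xi'-\frac pb\,\xi_y\Big|^2+\frac{\xi_y^2}{b^2}+\xi_t^2=|\xi'|^2-2\,\frac pb\cdot\xi'\,\xi_y+\xi_y^2+\xi_t^2 .
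\end{equation}
The factor $b$ in $\Theta$ was chosen to make the $(y,t)$ block of $\mathcal B_0$ the identity.

\medskip
\noindent\underline{Step 4}: the test function. Let $U$ be the extension of $u$ from (A7), and let $W=U\circ\Lambda$. The Poisson formula gives
\begin{equation}\label{lowW}
W\geq c\,t^{2s}A_1(u;0)\quad\text{on }\supp\zeta .
\end{equation}
Our model function is $V=\rho^sq(\theta)$, where $q(\theta)=\cos^{2s}(\theta/2)$. Using $q'=-s\tan(\theta/2)\,q$, one checks that $(q'\sin^{1-2s}\theta)'=-s(1-s)\,q\sin^{1-2s}\theta$. Also, $qq'\sin^{1-2s}\theta$ tends to $0$ at $0$ and at $\pi$. Hence
\begin{equation}\label{ode}
\int_0^\pi\big(q'^2-s(1-s)q^2\big)\sin^{1-2s}\theta\,d\theta=0,\qquad\int_0^\pi(q'^2+q^2)\sin^{1-2s}\theta\,d\theta<\infty .
\end{equation}

For fixed $\eps$, the quotient $V/W$ is bounded on $\supp\zeta\cap\{t>0\}$. Indeed, where $y\leq0$ we have $V\leq C_\eps t^{2s}$ and we use \eqref{lowW}. On the compact set $\supp\zeta\cap\{y\geq0\}$ the function $W$ is continuous and positive, because $u>0$ in $\Omega$. Consequently
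\[
\Psi=\varpi\,\frac{V^2}W,\qquad\text{where }\ \varpi=\frac{\zeta^2}{b\rho},
\]
belongs to $H^1(t^{1-2s})$, is nonnegative, and vanishes on $\{t=0,\ y\leq0\}$. The boundary value of $\Psi\circ\Lambda^{-1}$ is thus a nonnegative element of $\mathcal H_0^s(\Omega)$. Since $f\geq0$, (A7) gives
\[
\int t^{1-2s}\,b\,\mathcal B\nabla W\cdot\nabla\Psi\geq0 .
\]

Put $\ell=\log(W/V)$. Then
\[
\nabla W=W\Big(\nabla\ell+\frac{\nabla V}V\Big),\qquad\nabla\Psi=\frac{V^2}W\Big(\nabla\varpi+\varpi\frac{\nabla V}V-\varpi\nabla\ell\Big).
\]
The mixed terms in $\nabla\ell$ and $\nabla V$ cancel, because $\mathcal B$ is symmetric. We obtain
\begin{equation}\label{DII}
\mathcal D\leq\mathcal I_1+\mathcal I_2,
\end{equation}
where the three integrals
\[
\mathcal D=\int t^{1-2s}V^2\,\frac{\zeta^2}\rho\,\mathcal B\nabla\ell\cdot\nabla\ell,\qquad
\mathcal I_1=\int t^{1-2s}V^2\,\mathcal B\nabla\ell\cdot b\nabla\varpi,\qquad
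\mathcal I_2=\int t^{1-2s}\,\mathcal B\nabla V\cdot b\nabla(\varpi V)
\]
are finite.

\medskip
\noindent\underline{Step 5}: estimate of $\mathcal I_1$. Let $dm=q^2\sin^{1-2s}\theta\,d\theta\,dx'\,d\rho$, so that $t^{1-2s}V^2\,dx'\,dy\,dt=\rho^2\,dm$. Then $\mathcal D\geq c\int\zeta^2\rho|\nabla\ell|^2\,dm$ and
\[
\mathcal I_1=\int\mathcal B\nabla\ell\cdot\big(-\zeta^2\nabla\rho+\rho\nabla(\zeta^2)-\zeta^2\rho\nabla\log b\big)\,dm .
\]
By \eqref{taylor} and \eqref{B0},
\[
\mathcal I_1\leq-\int\zeta^2\partial_\rho\ell\,dm+\int\zeta^2\cos\theta\,\frac pb\cdot\nabla'\ell\,dm+C\int\zeta\big(\zeta|E|+\rho|\nabla\zeta|\big)|\nabla\ell|\,dm .
\]
The last term is at most $C\mathcal D^{1/2}$, by \eqref{square} and \eqref{cut}. So is the middle term: apply \eqref{null1} with $Z=\ell$ for each fixed $\theta\in(0,\pi)$, and then the Cauchy--Schwarz inequality in $\theta$. Integrating the first term by parts, we get
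\begin{equation}\label{I1}
\mathcal I_1\leq\int\partial_\rho(\zeta^2)\,\ell\,dm+C\mathcal D^{1/2}.
\end{equation}

\medskip
\noindent\underline{Step 6}: estimate of $\mathcal I_2$. In the polar frame of the $(y,t)$ plane, let $\alpha=sq\,e_\rho+q'e_\theta$ and $\beta=(s-1)q\,e_\rho+q'e_\theta$. Then $\nabla V=\rho^{s-1}\alpha$ and $\nabla(V/\rho)=\rho^{s-2}\beta$. Hence
\[
\mathcal I_2=\int\mathcal B\alpha\cdot\big(\zeta^2\beta+q\rho\nabla(\zeta^2)-\zeta^2q\,\rho\nabla\log b\big)\sin^{1-2s}\theta\,d\theta\,dx'\,\frac{d\rho}\rho .
\]
The term containing $\nabla(\zeta^2)$ is bounded, by \eqref{cut}. In the other two terms we insert \eqref{taylor} and sort by order in $E$.
\begin{itemize}
\item The term of order zero is $\zeta^2\,\mathcal B_0\alpha\cdot\beta=\zeta^2(q'^2-s(1-s)q^2)$. Its integral in $\theta$ vanishes by \eqref{ode}.
\item For fixed $\theta$, the terms of order one have the form \eqref{null2}, with $\|\Xi\|\leq C(q^2+q'^2)$.
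\item The remainder is at most $C\zeta^2|E|^2(q^2+q'^2)$, and \eqref{square} applies.
\end{itemize}
Since $(q^2+q'^2)\sin^{1-2s}\theta$ is integrable, we conclude that $|\mathcal I_2|\leq C$. Together with \eqref{DII} and \eqref{I1}, this gives
\begin{equation}\label{flux}
\int\partial_\rho(\zeta^2)\,\ell\,dm\geq\mathcal D-C\mathcal D^{1/2}-C\geq-C .
\end{equation}

\medskip
\noindent\underline{Step 7}: conclusion. The measure $(\vartheta_\eps^2)'\,d\rho$ is a probability measure on $[\eps,2\eps]$ minus a probability measure on $[\frac12,1]$. On the second interval, \eqref{lowW} and $V\leq1$ give
\[
\ell\geq\log A_1(u;0)+2s\log\sin\theta-C .
\]
On the first interval, $\ell\leq\log S_\eps(x')-\log q(\theta)$, where $S_\eps(x')$ is the supremum of $\rho^{-s}W$ over $0<\rho\leq2\eps$ and all $\theta$. The functions $\log\sin\theta$ and $\log q$ are integrable against $q^2\sin^{1-2s}\theta\,d\theta$. So \eqref{flux} implies
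\begin{equation}\label{Seps}
\log A_1(u;0)\leq C+\int\chi^2\log S_\eps\,dx' .
\end{equation}

Let $\bar x=(x',\varphi(x'))$ with $|x'|\leq1$. By (A4), $u(\xi)/|\xi-\bar x|^s$ is bounded uniformly in $\bar x$, and its upper limit as $\xi\to\bar x$ is at most $g(x')$. The Poisson extension of $|\cdot-\bar x|^s$ is at most $C(|x-\bar x|+t)^s$. The values of $u$ outside a fixed neighbourhood of $\bar x$ contribute $O(t^{2s})$ to $U$ near $(\bar x,0)$. Since $|\Lambda-(\bar x,0)|\leq C\rho$, it follows that $S_\eps$ is bounded and decreases, as $\eps\downarrow0$, to a limit which is at most $Cg$. Monotone convergence in \eqref{Seps} proves \eqref{log}. \qed

\subsection{Proof of Lemma \ref{lem-smooth}}\label{s-smooth}

Take the smooth sets $\Omega_j$, the cylinders $Z$ and the constants $L,r_0$ from (A6). Choose $r_1\leq\min(r_0,1/R)$ so that in each cylinder $B_{Rr_1}\big((z',\varphi_j(z'))\big)\subset Z$ for $|z'|\leq3r_0$ and all $j$.

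Assume first that $f\geq0$ and $u\not\equiv0$. Let $u_j$ be the Green potential of $f$ in $\Omega_j$. It is the $\E_s$-orthogonal projection of $u$ onto $\mathcal H^s_0(\Omega_j)$. Since $C_c^\infty(\Omega)$ is dense in $\mathcal H_0^s(\Omega)$, we have $u_j\to u$ in $H^s(\R^N)$. We work in one cylinder and put $g_j(x')=\gamma u_j(x',\varphi_j(x'))$, the trace being taken in $\Omega_j$.

\medskip
\noindent\underline{Step 1}: there is no concentration. Let $m_f$ be the $C^1$ norm of $f$ on the $6$-neighbourhood of $\Omega$. Let $|z'|\leq3r_0$, $r\leq r_1$ and $z_j=(z',\varphi_j(z'))$. By (A4), we may apply \eqref{rellich} in $\Omega_j$ with radius $(1+L)r$. Then \eqref{log} and Jensen's inequality give
\[
\Big(\fint_{B_r'(z')}(g_j+m_f)^2\Big)^{1/2}\leq C\big(A_r(u_j;z_j)+m_f\big)\leq C\fint_{B'_r(z')}(g_j+m_f),
\]
with $C=C(N,s,L)$. The first inequality, with $r=r_1$, bounds $g_j$ in $L^2(B'_{3r_0})$. By Gehring's lemma \cite{Ge}, $g_j$ is bounded in $L^{p_0}(B'_{2r_0})$ for some $p_0=p_0(N,s,L)>2$. Along a subsequence, $g_j^2\rightharpoonup w$ in $L^{p_0/2}(B'_{2r_0})$.

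On the graph of $\varphi_j$ we have $\nu\,d\sigma=(\nabla\varphi_j,-1)\,dx'$, and $\nabla\varphi_j\to\nabla\varphi$ boundedly a.e. We can therefore pass to the limit in \eqref{ibp}. For every Lipschitz field $X$ with compact support in $Z\cap\{|x'|<2r_0\}$,
\begin{equation}\label{ibpw}
\Gamma(1+s)^2\int w\,X(x',\varphi(x'))\cdot(\nabla\varphi,-1)\,dx'=2\int_\Omega u\div(fX)\,dx-\E_X(u,u).
\end{equation}
The same limit shows that the right side is zero when $X$ vanishes near $\partial\Omega$.

We can also pass to the limit in \eqref{log}. For $\lambda>0$ we have $\log g_j^2\leq\log(w+\lambda)+g_j^2/(w+\lambda)-1$. Letting $j\to\infty$ and then $\lambda\to0$, we get
\begin{equation}\label{logw}
A_r(u;z)\leq C\exp\int\chi^2(x')\log\sqrt{w(z'+rx')}\,dx'
\end{equation}
whenever $z=(z',\varphi(z'))$, $r\leq r_1$ and $B'_r(z')\subset B'_{2r_0}$. In particular $w>0$ a.e.

\medskip
\noindent\underline{Step 2}: the trace exists and equals $\sqrt w$. Let $z'\in B'_{2r_0}$ be a point of differentiability of $\varphi$ and a Lebesgue point of $w$ and $w\nabla\varphi$. Put
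\[
z=(z',\varphi(z')),\qquad\HH=\{x:x\cdot\nu(z)<0\},\qquad v_0(x)=(-x\cdot\nu(z))_+^s,\qquad u_r=r^{-s}u(z+r\,\cdot).
\]
Then $r^{-s}\delta^s(z+r\,\cdot)\to v_0$ locally uniformly. By \eqref{logw} and Jensen's inequality, $A_r(u;z)$ stays bounded as $r\to0$. By \eqref{sup} and the boundedness of $u$, we have $0\leq u_r(x)\leq C_z|x|^s$ on $\R^N$. By \eqref{energy}, $u_r$ is bounded in $H^s_{loc}(\R^N)$.

Thus every sequence $r\to0$ has a subsequence along which $u_r$ converges a.e.\ and weakly in $H^s_{loc}$. The limit vanishes outside $\HH$. It is $s$-harmonic in $\HH$, since $f_r\to0$ in $C^1_{loc}$. By (A5) it equals $\kappa v_0$ for some constant $\kappa\geq0$.

The function $\kappa v_0$ satisfies \eqref{energy} with $f=0$. The right side of \eqref{energy} for $u_r$ converges to the one for $\kappa v_0$, by dominated convergence. So the energies of $\zeta u_r$ converge, and $u_r\to\kappa v_0$ strongly in $H^s_{loc}$. Also $A_1(u_r-\kappa v_0;0)\to0$.

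Fix $X\in C_c^\infty(B_2;\R^N)$ with $\int_{\partial\HH}X\cdot\nu(z)\,d\sigma=1$. Apply \eqref{ibpw} to $X((\cdot-z)/r)$, divide by $r^{N-1}$, and use the continuity of the form \eqref{Q}. In the limit,
\[
\Gamma(1+s)^2\,w(z')=-\kappa^2Q_X(v_0).
\]
To compute $Q_X(v_0)$, repeat this blow-up for the torsion function of a ball, at the boundary point with normal $\nu(z)$. In that case \eqref{ibpw} holds with $w=(\gamma u)^2$ by (A4), and $\kappa=\gamma u>0$. Hence $Q_X(v_0)=-\Gamma(1+s)^2$.

It follows that $\kappa=\sqrt{w(z')}$, whatever the subsequence. So $\gamma u(z)$ exists and equals $\sqrt{w(z')}$.

\medskip
\noindent\underline{Step 3}: conclusion. A partition of unity and \eqref{ibpw} give \eqref{ibp} for $h=f\geq0$. Polarization gives it for $f,h\geq0$. Every smooth function is a difference of two nonnegative smooth functions, so (a) follows by linearity.

For (b), use a cylinder in which $|z'|<r_0$. Multiply the inequalities \eqref{logw} for $u$ and $v$, and apply Jensen's inequality.

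For (c), we have seen that $\gamma\tau>0$ a.e. Let $\mathfrak M$ be the Hardy--Littlewood maximal operator of $\partial\Omega$. By \eqref{logw}, $A_r(\tau;z)\leq C\,\mathfrak M(\gamma\tau)(z)$ for $r\leq r_1$. By \eqref{sup}, $\tau^*\leq C(1+\mathfrak M(\gamma\tau))$, which belongs to $L^{p_0}(\partial\Omega)$. Finally, in each cylinder and for small $t>0$, the value of $\tau/\delta$ at $(x',\varphi(x')+t)$ is at most $Ct^{s-1}\tau^*(x',\varphi(x'))$. This bound is integrable. \qed

\subsection{Proof of Lemma \ref{lem-weight}}

By \eqref{comp}, it is enough to consider points with $r:=\delta(y)\leq r_1/10$. Let $z\in\partial\Omega$ satisfy $|y-z|=r$.

\medskip
\noindent\underline{Lower bound}. The function $v=\GG k^y_{r/4}$ has trace $M_y$. On $B_{r/2}(y)\setminus B_{r/4}(y)$ it equals $G_s(y,\cdot)$, which is at least $cr^{2s-N}$ there by comparison with the Green function of $B_r(y)$. Hence $A_r(v;z)\geq cr^{s-N}$.

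Since $\Omega$ is bounded, $A_r(\tau;z)\geq cr^s$. So \eqref{sup} gives $\tau(y)\leq Cr^sA_r(\tau;z)$. Now \eqref{bil} yields
\[
\int_{\partial\Omega}M_y\,\gamma\tau\,d\sigma\geq c\,r^{N-1}\,r^{s-N}\,r^{-s}\tau(y)=c\,\frac{\tau(y)}r .
\]

\noindent\underline{Upper bound}. Let $S=\partial\Omega\setminus\Delta_{r_1}(z)$. Cover $S$ by a bounded number of balls of radius $r_1/10$ with centres in $S$. The concentric balls of radius $6r_1/10$ stay away from $y$, so on them $k^y_\eps\to0$ in $C^1$ as $\eps\to0$. Apply \eqref{rellich} to $\GG k_\eps^y$, which is at most $G_s(y,\cdot)$ and has trace $M_y$. Letting $\eps\to0$, we get
\[
\|M_y\|_{L^2(S)}\leq C\int_\Omega G_s(y,\xi)\,d\xi=C\tau(y).
\]
In the coordinates attached to $z$ we have $-\nu_N\geq c$ on $\Delta_{r_1}(z)$. So \eqref{torsion} and (A3) give
\[
\int_{\partial\Omega}M_y\,\gamma\tau\,d\sigma\leq C|\nabla\tau(y)|+C\int_SM_y\,\gamma\tau\,d\sigma\leq C\,\frac{\tau(y)}{\delta(y)} .
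\]
The lemma is proved. \qed

\subsection{Proof of Lemma \ref{lem-trace}}\label{s-trace}

We may assume $f\geq0$. By Lemma \ref{lem-weight}, $\gamma\tau\,\mathcal Mf\in L^1(\partial\Omega)$. In particular $\mathcal Mf<\infty$ a.e.

Suppose first that $f$ has compact support in $\Omega$, so that $f\in L^1$. For small $\eps$, (A2) gives
\[
\GG f=\psi_\eps*f+\GG(k_\eps*f).
\]
The first term vanishes near $\partial\Omega$, and $k_\eps*f=\int k_\eps^yf(y)\,dy$ is smooth and nonnegative. The map $h\mapsto\gamma\GG h$, defined on smooth functions, is linear and bounded from $C(\overline\Omega)$ to $L^2(\partial\Omega)$. It therefore commutes with this integral, and $\gamma\GG f=\mathcal Mf$ a.e.

Apply \eqref{bil} to $\GG(k_\eps*f)$ and $\tau$, and let $\eps\to0$. Since $\psi_\eps*f\to0$ in $L^1$, we obtain
\begin{equation}\label{bil2}
A_r(\GG f;z)\,A_r(\tau;z)\leq Cr^{1-N}\int_{\Delta_{Rr}(z)}\gamma\tau\,\mathcal Mf\,d\sigma .
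\end{equation}
By monotone convergence, \eqref{bil2} holds for every $f\geq0$ satisfying \eqref{class}. For a.e.\ $z$ we have $\liminf_{r\to0}A_r(\tau;z)\geq c\,\gamma\tau(z)>0$. So the Lebesgue differentiation theorem gives
\[
\limsup_{r\to0}A_r(\GG f;z)\leq C\,\mathcal Mf(z)\quad\text{for a.e. }z.
\]

We use this bound for $f_n=f1_{\{\delta<1/n\}}$, and the compactly supported case for $f-f_n$. For a.e.\ $z$ and all $n$,
\[
\limsup_{r\to0}r^{-N-s}\int_{B_r(z)}\big|\GG f-\mathcal Mf(z)\,\delta^s\big|\,dx\leq C\,\mathcal Mf_n(z).
\]
The right side tends to $0$ as $n\to\infty$ wherever $\mathcal Mf(z)<\infty$. \qed

\section{Proof of Theorem \ref{poho} and of Corollary \ref{semi}}\label{sec3}

\subsection{Proof of Theorem \ref{poho}}

(i) The trace exists by Lemma \ref{lem-trace}. The bounds follow from $|u|\leq\|f\|_{L^\infty}\tau$ and Lemma \ref{lem-smooth}.

Let $z$ be a point where $\partial\Omega$ has a tangent plane, $\gamma u(z)$ exists and $u^*(z)<\infty$. With the notation of Section \ref{s-smooth}, $u_r\to\gamma u(z)v_0$ in $L^1_{loc}$. Also $|u_r(x)|\leq u^*(z)|x|^s$ and $|f_r|\leq r^s\|f\|_{L^\infty}$. By the interior estimates in (A4), the convergence is locally uniform in $\HH$. This is the nontangential convergence of $u/\delta^s$ at $z$.

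\smallskip
(ii) Choose $\chi_n\in C_c^\infty(\Omega)$ with $0\leq\chi_n\leq1$, $\chi_n=1$ on $\{\delta\geq1/n\}$ and $|\nabla\chi_n|\leq C/\delta$. Since $\tau/\delta\in L^1(\Omega)$,
\begin{equation}\label{cutoff}
\int_\Omega\tau\,|\nabla\chi_n|\,dx\to0 .
\end{equation}
Mollifying $\chi_nf$, we obtain $f_n\in C_c^\infty(\Omega)$ such that $f_n\to f$ boundedly a.e.\ and $\int_\Omega\tau|\nabla f_n-\nabla f|\to0$. Then $\GG f_n\to u$ in $\mathcal H_0^s(\Omega)$ and pointwise, with $|\GG f_n|\leq C\tau$. By Lemma \ref{lem-trace} and dominated convergence, $\gamma\GG f_n\to\gamma u$ in $L^2(\partial\Omega)$. We approximate $h$ in the same way and pass to the limit in the identity of Lemma \ref{lem-smooth}(a). \qed

\subsection{Proof of Corollary \ref{semi}}

Iterating the interior estimates of (A4) in the balls $B_{\delta(x)}(x)$, we get $|\nabla u|\leq C/\delta$. Hence $\mathfrak f(u)\in\mathcal W$. Put $P=u\,\mathfrak f(u)-\mathfrak F(u)$. Then
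\[
u\div(\mathfrak f(u)X)=\div(PX)+\mathfrak F(u)\div X .
\]
Since $|P|\leq C\tau$, \eqref{cutoff} shows that $\int_\Omega\div(PX)\,dx=0$. We conclude by using \eqref{ibp} with $X(x)=x$, for which $\E_X=(N-2s)\E_s$. \qed

\medskip
The same cut-off functions show that \eqref{formula} contains \eqref{old}. Recall that $G_s(x,\cdot)\leq C\tau$ near $\partial\Omega$. If $2s>1$, then \eqref{cutoff} gives $\int_\Omega\partial_{y_i}G_s(x,y)\,dy=0$, which yields the first case. If $f\in\mathcal W$ is Lipschitz near $x$, we may integrate by parts in \eqref{formula}, for any $s$. There is no contribution from $\partial\Omega$, by \eqref{cutoff}, and the sphere $\partial B_\eps(x)$ contributes $O(\eps^{2s})$. This yields the second case.

\section{Proof of Theorem \ref{had}}\label{sec4}

For small $|t|$, the map $\Phi_t$ is bi-Lipschitz, $\Omega_t$ is a Lipschitz set, and composition with $\Phi_t$ maps $\mathcal H^s_0(\Omega_t)$ isomorphically onto $\mathcal H_0^s(\Omega)$. Let $\GG_t$ be the Green operator of $\Omega_t$. For $f,h\in W^{1,\infty}(\R^N)$ put $J_t(f,h)=\int h\,\GG_tf\,dx$. A change of variables gives
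\[
J_t(f,h)=\langle h_t,\mathcal L_t^{-1}f_t\rangle,\qquad f_t=(f\circ\Phi_t)\det D\Phi_t,\qquad h_t=(h\circ\Phi_t)\det D\Phi_t .
\]
Here $\mathcal L_t:\mathcal H_0^s(\Omega)\to\mathcal H_0^s(\Omega)'$ is the operator of the bilinear form with kernel
\[
\frac{c_{N,s}}2\,\frac{\det D\Phi_t(x)\det D\Phi_t(y)}{|\Phi_t(x)-\Phi_t(y)|^{N+2s}}=\frac{c_{N,s}}2\,\frac{1+o(t)}{|x-y|^{N+2s}}+tK_X(x,y),
\]
and the $o(t)$ is uniform in $(x,y)$. So $\mathcal L_t$ is differentiable at $0$ in operator norm, with derivative $\E_X$. By Rademacher's theorem and dominated convergence, $f_t=f+t\div(fX)+o(t)$ in $L^2(\Omega)$, and likewise for $h$. Therefore $J_t(f,h)$ is differentiable at $0$, and its derivative is the right side of \eqref{ibp}. By Theorem \ref{poho},
\begin{equation}\label{dJ}
\frac d{dt}\Big|_{t=0}J_t(f,h)=\Gamma(1+s)^2\int_{\partial\Omega}\gamma\GG f\;\gamma\GG h\;X\cdot\nu\,d\sigma .
\end{equation}

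Fix $r<\min(\delta(x),\delta(y))$. The kernels $\psi_r$ and $k_r$ do not depend on the domain. So for small $|t|$, \eqref{twice} and (A2) give
\[
H_\Omega(x,y)-H_{\Omega_t}(x,y)=J_t(k_r^x,k_r^y)-J_0(k_r^x,k_r^y),\qquad u_t(x)=\psi_r*f(x)+J_t(f,k_r^x).
\]
The first identity extends to $x=y$ by continuity. Thus \eqref{hadG} and \eqref{hadu} follow from \eqref{dJ}.

Finally take $\Phi_t=\mathrm{id}+te_i$. Then $H_{\Omega_t}(x,x)=\mathcal R_s(x-te_i)$, and \eqref{hadG} becomes the formula for $\partial_i\mathcal R_s$. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec5}

We place many thin teeth on a flat boundary. Because the operator is nonlocal, the values of $\tau$ on one side of a tooth make the trace large on the other side.

\subsection{The construction}

For $n\geq1$, let $I_n$ be the middle third of $[2^{-n-1},2^{-n}]$, let $d_n$ be its length, and let $L_n=32\exp(4^n)$. Choose $h_n>0$ such that $d_n/(8h_n)$ is an integer and $\omega(t)\geq L_nt$ for $0\leq t\leq h_n$. Divide $I_n$ into intervals of length $8h_n$. To each of them, with midpoint $a$, attach the tooth $(h_n-L_n|x_1-a|)_+$. Let $\varphi$ be the supremum of all the teeth.

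Each tooth has modulus of continuity at most $\min(L_nt,h_n)\leq\omega(t)$. So $\varphi$ has modulus at most $\omega$. It is continuous, since $h_n\to0$, and its total variation is $\sum_nd_n/4<\infty$. Hence $\partial\Omega$ has finite area. Almost every boundary point has a flat neighbourhood in $\partial\Omega$, so $\gamma\tau$ and $M_x$ exist a.e.\ by (A4) and (A2). By (A3), $M_x\geq c(x)\gamma\tau$. It therefore suffices to prove that
\begin{equation}\label{diverge}
\int_{\partial\Omega}(\gamma\tau)^2(\nu_1)_\pm\,d\sigma=\infty .
\end{equation}

\subsection{Proof of \eqref{diverge}}

Fix $n$, and write $h=h_n$, $\eps=h/L_n$ and $x=(x_1,x'',x_N)$. The constants $c$ below depend only on $N$ and $s$.

A ball of radius $d_n$ which rests on the plane $\{x_N=h\}$ at a point with $x_1\in I_n$ and $|x''|_\infty\leq\frac32$ is contained in $\Omega$. Comparison with the torsion functions of these balls gives
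\[
\tau\geq c\,d_n^sh^s\quad\text{on }S=I_n\times[-\tfrac32,\tfrac32]^{N-2}\times[2h,3h].
\]

Fix a tooth over $I_n$, and translate so that its midpoint is $x_1=0$. It then lies in $\{|x_1|\leq\eps\}$. Let $\xi$ satisfy
\begin{equation}\label{region}
\eps<-\xi_1\leq h/4,\qquad|\xi''|_\infty\leq1,\qquad h/4\leq\xi_N\leq h .
\end{equation}
The ball of radius $h/4$ centred at $(-\eps-h/4,\xi'',\xi_N)$ lies in $\Omega$ and does not meet $S$. We apply \eqref{ball} in this ball and keep only the part of $S$ within distance $4h$ of $\xi$. This gives
\begin{equation}\label{side}
\tau(\xi)\geq c\,d_n^s\,(|\xi_1|-\eps)^s .
\end{equation}

Now let $z$ lie on the face $\{x_1>0\}$ of the tooth, with $h/2\leq z_N\leq3h/4$ and $|z''|_\infty\leq\frac12$. The ball $B$ of radius $h/4$ centred at $z-\frac h4\nu(z)$ lies in $\Omega$. Apply \eqref{ball} in $B$ at the point $z-t\nu(z)$, divide by $t^s$ and let $t\to0$. By Fatou's lemma,
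\[
\gamma\tau(z)\geq c\int_{B_{h/4}(z)\setminus B}\frac{\tau(\xi)}{|\xi-z|^{N+s}}\,d\xi .
\]
Consider the truncated cone $\{\xi:\ z_1-\xi_1\geq\frac12|\xi-z|,\ 8\eps<|\xi-z|<h/4\}$. It is disjoint from $B$, because $L_n\geq2$. Since $0\leq z_1\leq\eps$, its points satisfy \eqref{region} and $|\xi_1|-\eps\geq\frac14|\xi-z|$. By \eqref{side},
\[
\gamma\tau(z)\geq c\,d_n^s\log\frac{h}{32\eps}=c\,d_n^s\,4^n .
\]

The integral of $|\nu_1|$ over all such points $z$, for all the teeth over $I_n$, equals $d_n/32$. The opposite faces are treated in the same way, and $\nu_1$ has the opposite sign on them. So both integrals in \eqref{diverge} are at least $c\sum_nd_n^{1+2s}16^n$. This sum is infinite, because $d_n=2^{-n}/6$. \qed

\section{Appendix}

We list the known results used above. In (A1)--(A3), $\Omega$ is any bounded open set.

\medskip
\noindent\textbf{(A1) The Green function} (see \cite{La,FR}). The function $G_s$ is symmetric, positive in $\Omega\times\Omega$, and increasing with respect to $\Omega$. Its regular part $H_\Omega$ is smooth in $\Omega\times\Omega$. For $y\in\Omega$ we have $G_s(\cdot,y)=F_s(\cdot-y)-F_s*\omega_y$ in $\Omega$ and a.e.\ outside $\Omega$, where the $s$-harmonic measure $\omega_y$ is a probability measure on $\R^N\setminus\Omega$. If $B=B_\rho(x_0)\subset\Omega$ has Green function $G_B$, then for $x\in B$
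\begin{equation}\label{ball}
\begin{gathered}
G_s(x,y)=G_B(x,y)+\int_{B^c}P_B(x,\xi)\,G_s(\xi,y)\,d\xi,\qquad P_B(x,\xi)=\frac{a_{N,s}\,(\rho^2-|x-x_0|^2)^s}{(|\xi-x_0|^2-\rho^2)^s\,|x-\xi|^N},\\
\tau(x)=a'_{N,s}(\rho^2-|x-x_0|^2)^s+\int_{B^c}P_B(x,\xi)\,\tau(\xi)\,d\xi,
\end{gathered}
\end{equation}
with positive constants $a_{N,s}$ and $a'_{N,s}$. If $\Omega$ is Lipschitz, then $C_c^\infty(\Omega)$ is dense in $\mathcal H_0^s(\Omega)$ \cite[Theorem 1.4.2.2]{Gr}, and for $f\in L^2(\Omega)$ the function $\GG f$ is the weak solution in that space.

\medskip
\noindent\textbf{(A2) A smoothed mean value formula} (the device is taken from \cite{BB}). Average $G_{B_\rho}(0,\cdot)$ and $P_{B_\rho}(0,\cdot)1_{B_\rho^c}$ over $\rho\in(r/2,r)$, against the dilate of a fixed probability density in $C_c^\infty(\frac12,1)$. Call the results $\psi_r$ and $k_r$. They are radial and nonnegative. The function $\psi_r=F_s-F_s*k_r$ is supported in $B_r$, and $\|\psi_r\|_{L^1}=Cr^{2s}$. The function $k_r$ is smooth, as the substitution $\rho=\lambda|\xi|$ shows, and
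\[
k_r(\xi)+(r+|\xi|)|\nabla k_r(\xi)|\leq Cr^{2s}(r+|\xi|)^{-N-2s}.
\]
By (A1), $G_s(\cdot,y)-k_r*G_s(\cdot,y)=\psi_r(\cdot-y)-\psi_r*\omega_y$ in $\Omega$. Hence
\[
G_s(x,\cdot)\leq\psi_r(\cdot-x)+\GG\big[k_r(\cdot-x)\big]\quad\text{for all }x,\qquad\text{with equality if }r<\delta(x).
\]

\medskip
\noindent\textbf{(A3) Comparison and gradient bounds.} Locally uniformly in $x\in\Omega$, we have $G_s(x,\cdot)\geq c\,\tau$ in $\Omega$, and $G_s(x,\cdot)\leq C_r\tau$ outside $B_r(x)$. The upper bound follows from (A2). For the lower bound, integrate \eqref{ball} with $x_0=x$ over $0<\rho<\delta(x)$. The resulting kernel is at least $c\min(|\xi-x|,\delta(x))^{1+2s}|\xi-x|^{-N-2s}$, which is bounded below on $\Omega$. Differentiating \eqref{ball} at the centre of the ball gives, as in \cite{BKN},
\[
|\nabla_xG_s(x,y)|\leq\frac{N\,G_s(x,y)}{\min(|x-y|,\delta(x))},\qquad|\nabla\tau|\leq\frac{N\tau}{\delta}.
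\]

\medskip
\noindent\textbf{(A4) Regularity, and the identity in smooth sets.} If $(-\Delta)^su=f$ in $B_1$, then $\|u\|_{C^\beta(B_{1/2})}\leq C(\|u\|_{L^\infty(B_1)}+A_1(u;0)+\|f\|_{L^\infty(B_1)})$ for $\beta<2s$. The same bound holds for $\beta=\alpha+2s$, when $\alpha$ and $\beta$ are not integers, if the two $L^\infty$ norms are replaced by $C^\alpha$ norms. If $f$ is bounded, then $\GG f/\delta^s$ is continuous up to every smooth open portion of $\partial\Omega$. For these results see \cite{RS1} and \cite[Chapter 2]{FR}.

If $\Omega$ is bounded and smooth and $f,h\in C^\infty(\R^N)$, then \eqref{ibp} holds for every globally Lipschitz $X$. This is \cite[Theorem 1.3]{DFW2}, after the integration by parts $\int_\Omega h\,X\cdot\nabla u=-\int_\Omega u\div(hX)$.

\medskip
\noindent\textbf{(A5) Liouville theorem} \cite[Theorem 4.1]{RS3}. Let $v$ be a weak solution of $(-\Delta)^sv=0$ in $\{x_N>0\}$ which vanishes in $\{x_N<0\}$. If $|v|\leq C(1+|x|)^\beta$ for some $\beta<2s$, then $v$ is a multiple of $(x_N)_+^s$.

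\medskip
\noindent\textbf{(A6) Smooth approximation} (due to Ne\v cas; see \cite{Do} and \cite[Theorem 1.12]{Ve}). Let $\Omega$ be bounded and Lipschitz. There are smooth open sets $\Omega_j\Subset\Omega$ such that each compact subset of $\Omega$ lies in $\Omega_j$ for large $j$. There are also constants $L,r_0,h_0$ and finitely many cylinders $Z=B'_{4r_0}\times(-2h_0,2h_0)$, each in its own orthonormal coordinates, with the following properties. The sets $Z\cap\{|x'|<r_0\}$ cover $\partial\Omega$. In each $Z$, the sets $\Omega$ and $\Omega_j$ are the epigraphs of $L$-Lipschitz functions $\varphi$ and $\varphi_j$ with values in $[-h_0,h_0]$. Finally, $\varphi_j\to\varphi$ uniformly and $\nabla\varphi_j\to\nabla\varphi$ a.e.\ in $B'_{4r_0}$.

\medskip
\noindent\textbf{(A7) The extension} \cite{CS}. For $u\in H^s(\R^N)$ and $t>0$, let
\[
U(x,t)=p_{N,s}\int_{\R^N}\frac{t^{2s}\,u(\xi)}{(|x-\xi|^2+t^2)^{(N+2s)/2}}\,d\xi,
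\]
where the kernel has integral $1$. Then $\int t^{1-2s}|\nabla U|^2<\infty$. There is $\kappa_s>0$ such that $\int t^{1-2s}\nabla U\cdot\nabla\Psi=\kappa_s\,\E_s(u,\Psi(\cdot,0))$ for all $\Psi\in H^1(\R^{N+1}_+,t^{1-2s})$. If $u$ is bounded and continuous, then $U$ is continuous up to $t=0$ and $U(\cdot,0)=u$.

\end{document}
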